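\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{Can}{Theorem (Canonaco)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\gP}{\overline{\mathbb P}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\so}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\Rr}{R^{\rm rat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\im}{im}
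\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Weighted canonical projections with base points]{Weighted canonical projections with base points, in any codimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Canonaco, a good birational canonical projection of a surface of general type to a $3$--dimensional weighted projective space, in characteristic $\ne2$, amounts to a symmetric morphism of vector bundles satisfying a rank condition. We prove a structure theorem for all birational weighted canonical projections of surfaces: the base locus, the dimension of the target and the characteristic are arbitrary. The symmetric morphism becomes a resolution with a symmetric form, the rank condition is unchanged, and the form is perfect exactly when the projection is good. The theorem also holds in higher dimension, under a Cohen--Macaulay hypothesis which is necessary. Our bundles are not always those of Catanese--Schreyer and Canonaco, and this cannot be avoided: in characteristic $2$ their resolution can be made symmetric if and only if a certain subspace of $H^2(S,\so_S)$ is stable under Frobenius, which fails for a general intersection of a quadric and a quartic.
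\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a minimal surface of general type over an algebraically closed field $\K$. Pluricanonical forms $\sigma_i\in H^0(S,\omega_S^{w_i})$, $i=0,\dots,n$, make the canonical ring $R$ a module over the polynomial ring $P=\K[x_0,\dots,x_n]$ with $\deg x_i=w_i$. They define a rational map to $\PP(w)$, called a \emph{weighted canonical projection}, and \emph{good} if it has no base points. One would like to recover $S$ from a resolution over $P$, and to recognize the resolutions which occur.

For regular surfaces and $n=3$ this was achieved by Catanese \cite{C1}. If $S$ is irregular, $R$ is not Cohen--Macaulay, and free modules have to give way to vector bundles. Catanese and Schreyer \cite{CS} treated projections to $\PP^3$ by means of Beilinson's theorem. Canonaco extended their result to all weights, working with graded sheaves on a graded scheme $\gP=\gP(w)$. His theorem \cite[Theorem 3.5.1]{Ca} can be summarized as follows.

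\begin{Can}
Assume that $\ch\K\ne2$ and $n=3$, and let $\phi$ be a good birational weighted canonical projection. Then $\phi_*\so_S$ is the cokernel of a minimal symmetric morphism $\alpha:(\so\oplus\s E)^\vee(-1-|w|)\to\so\oplus\s E$, where
\begin{equation}\label{beil}\tag{B}
\s E=\Omega^1(-1)^{q}\oplus(\Omega^2)^{p_g-\dim P_1}\oplus\bigoplus_{2\le j<|w|-1}\so(-j)^{\gamma_j}.
\end{equation}
The polynomial $\det\alpha$ is irreducible; the rank condition $\s I_r(\alpha)=\s I_r(\alpha')$ holds, where $r=\rk\s E$ and $\alpha'$ is the component of $\alpha$ with values in $\s E$; and the graded spectrum of $\cok\alpha$ is standard, with at most rational double points. Conversely, every minimal symmetric $\alpha$ with these properties comes from a good birational projection.
\end{Can}

In this paper we remove three hypotheses from this statement: that $\phi$ is good, that $n=3$, and that $\ch\K\ne2$. Let $c$ be the codimension of the image and $\Q$ the structure sheaf of its normalization. We construct a resolution by vector bundles
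\[0\to\F_c\to\dots\to\F_1\xrightarrow{\alpha}\F_0=\so\oplus\s E\to\Q\to0,\]
unique up to isomorphism, in which $\F_1,\dots,\F_{c-1}$ are sums of line bundles. It carries a symmetric form $\theta:\F_i\otimes\F_{c-i}\to\so(-1-|w|)$. The main theorem (\ref{main}) characterizes the pairs $(\F_\bullet,\theta)$ obtained in this way, and shows that they classify birational projections with arbitrary base points and fixed curves. The rank condition is the same as above, for every $c$. The projection is good if and only if $\theta$ is perfect. In that case the resolution is self--dual, and (apart from Ekedahl's exceptions to vanishing in characteristic $2$) $\s E$ is the sum of $\Omega^1(-1)^q$ and of line bundles. The proofs work for varieties of any dimension as soon as $\Q$ is Cohen--Macaulay, so we give them in this generality.

The summands $\Omega^2$ of \eqref{beil} are absent from our $\s E$, and in characteristic $2$ this is essential. We show that they carry an obstruction to symmetry, and identify it with a block of the Frobenius of $H^2(S,\so_S)$ (\ref{frob}). It follows that the theorems of Catanese--Schreyer and of Canonaco become false in characteristic $2$ if their bundle is kept (\ref{counter}). We also answer a question left open in \cite{Ca}, by showing that an exceptional case in the formula for the $\gamma_j$ does occur (\ref{foot}).

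The method is borrowed from Walter's work on Pfaffian subschemes \cite{W}. There the intermediate cohomology is divided into two dual halves by means of the Horrocks correspondence \cite{H}, and the multiplication is then lifted to the symmetric square of the resolution, as in Buchsbaum and Eisenbud \cite{BE}. Symmetric sheaves of codimension $1$ on $\PP^n$ are treated in \cite{EPW1}. Obstructions of a different kind in characteristic $2$ are found in \cite{EPW2}, which also announces work of Walter on obstructions in Witt groups. When $R$ is Cohen--Macaulay and finite over $P$, the closest results are those on Gorenstein algebras: \cite{C2} and \cite{KU} in codimension $1$ (the latter including characteristic $2$), \cite{G} and \cite{B} in codimension $2$, and \cite{St} in odd codimension. Conditions for a birational module to be a ring are studied in higher codimension in \cite{EU} and \cite{B}.

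Two limits of the theorem should be pointed out. The projection is still assumed to be birational. Moreover, when there are base points, $\F_0$ and $\F_c$ are governed by the cohomology of $\Q$, which we do not compute from the numerical invariants of $S$.

Section 1 attaches an adjoint form to a projection. Sections 2, 3 and 4 deal with the resolution, its symmetry and the rank condition. The main theorem is proved in Section 5, and Section 6 compares it with the resolution of \cite{Ca}.

\section{Weighted canonical projections}

The field $\K$ is algebraically closed, of any characteristic. We fix integers $d\ge2$, $c\ge1$, $n=d+c$ and positive weights $w_0,\dots,w_n$ with sum $|w|$, and we put $\m=(x_0,\dots,x_n)\subset P$. Sheaves on $\gP$ are graded sheaves as in \cite{Ca}, or equivalently $\mathbb G_m$--equivariant sheaves on $\Spec P\setminus\{\m\}$ \cite[\S1.6]{Ca}. Local notions always refer to this punctured cone. We write $H^i_*(\F)=\bigoplus_mH^i(\F(m))$ and $\Gamma_*=H^0_*$. Recall that $\Gamma_*\so=P$, that $H^i_*(\so)=0$ for $0<i<n$, and that Serre duality holds with dualizing sheaf $\so(-|w|)$ \cite[\S\S1.5, 2.1]{Ca}.

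A bundle is \emph{split} if it is a sum of bundles $\so(j)$. We set
\[\s L=\so(-1-|w|),\qquad \F^*=\s Hom(\F,\s L),\qquad \Q^\dagger=\s Ext^c(\Q,\s L).\]
For vector bundles Serre duality then reads
\begin{equation}\label{serre}
H^i(\F^*(m))\cong H^{n-i}(\F(1-m))^\vee,\qquad \Ext^i(\F,\s G^*)\cong H^{n-i}(\F\otimes\s G(1))^\vee.
\end{equation}
The bundles $\Omega^i$ are defined by the truncated Koszul complexes
\begin{equation}\label{kos}
0\to\Omega^i\to\s K_i\to\dots\to\s K_0=\so\to0,\qquad \s K_i=\Lambda^i\big(\textstyle\bigoplus_j\so(-w_j)\big).
\end{equation}
For $0<i<n$ the only intermediate cohomology of the twists of $\Omega^i$ is $H^i(\Omega^i)=\K$, and $H^0(\Omega^i(m))=0$ for $m\le i$.

Let $S$ be a smooth projective variety of dimension $d$. Its canonical ring $R$ lies in the ring $\Rr=\K(S)[t,t^{-1}]$ of rational pluricanonical forms, where $t$ is any nonzero element of degree $1$. A prime divisor $E$ on a normal variety birational to $S$ defines a valuation $\ord_E$ of $\Rr$, the order of vanishing of forms. These valuations are nonnegative on $R$, and those with $E\subset S$ cut out $R$. In particular $R$ is normal.

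\begin{defi}
A \emph{weighted canonical projection} of $S$ is a morphism of graded $\K$--algebras $\rho:P\to R$, $x_i\mapsto\sigma_i$. It is \emph{birational} if every homogeneous element of $\Rr$ is a quotient of homogeneous elements of $\rho(P)$, and \emph{good} if $R$ is finite over $P$. Two projections are \emph{isomorphic} if a birational map of the varieties matches the $\sigma_i$.
\end{defi}

For minimal surfaces, good birational projections in this sense are those of \cite{Ca}. Let $\rho$ be birational, and let $B$ be the normalization of $\rho(P)$. Then $B\subset R$, with equality if and only if $\rho$ is good. The variety $Z=\Proj B$ is the normalization of the image of $S$. We denote by $\Q$ the sheaf on $\gP$ associated to $B$; since $B$ has depth $\ge2$, we have $B=\Gamma_*\Q$.

\begin{rema}\label{CM}
If $d=2$, then $\Q$ is Cohen--Macaulay. Indeed the normal threefold $\Spec B$ is Cohen--Macaulay outside a finite $\mathbb G_m$--invariant set. The same holds for every $d$ if $\rho$ is good and $\ch\K=0$, because the sheaves $\so_Z(mK_Z)$ on the canonical model are Cohen--Macaulay \cite[Corollary 5.25]{KM}.
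\end{rema}

The canonical module $\omega_B=\Ext^c_P(B,P(-|w|))$ is the graded module of rational $(d+1)$--forms on $\Spec B$ which are regular in codimension $1$, and $(\omega_B)_{-1}=H^0(\Q^\dagger)$. An element $0\ne t\in\Rr_1$ is at the same time a rational function on $\Spec B$ and a rational $d$--form $\eta$ on $Z$. The \emph{adjoint form}
\begin{equation}\label{adj}
s=t^{-2}\,\dd t\wedge\eta
\end{equation}
has degree $-1$. It does not depend on $t$, since $\dd h\wedge\eta=0$ for $h\in\K(S)$.

This construction can be reversed. Let $B$ be the normalization of any graded quotient domain of $P$ of dimension $d+1$, let $Z=\Proj B$, and let $0\ne s\in(\omega_B)_{-1}$. The homogeneous fractions of $B$ form a ring $\K(Z)[t,t^{-1}]$, and $\deg t=1$ because $\deg t$ divides $\deg s$. So \eqref{adj} holds for a unique $d$--form $\eta$. The substitution $t\mapsto\eta$ turns the elements of $B$ into rational pluricanonical forms on $Z$, which we call the forms \emph{attached to them by $s$}.

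\begin{lemm}\label{good}
The adjoint form of a birational projection $\rho$ belongs to $\omega_B$. The morphism $\Q\to\Q^\dagger$, $b\mapsto bs$, is an isomorphism if and only if $\rho$ is good.
\end{lemm}

\begin{proof}
Both statements concern the orders of $s$ at the primes $\p\subset B$ of height $1$. If $\p$ is not homogeneous, $B_\p$ is a localization of $\Rr$, and the order is $0$. If $\p$ is homogeneous, it defines a prime divisor $E\subset Z$, and its normalized valuation $v$ restricts to $k\ord_E$ on $\K(S)$ for some $k\ge1$.

Choose a uniformizer $z$ at $E$ and functions $y_2,\dots,y_d$ lifting a separating transcendence basis of $\K(E)$. Let $t\in\Rr_1$ be the form $\dd z\wedge\dd y$, where $\dd y=\dd y_2\wedge\dots\wedge\dd y_d$, and put $a=v(t)$. Then
\[v(u)=k\ord_E(u)+ma\qquad\text{for }0\ne u\in\Rr_m,\]
so $k$ and $a$ are coprime. Some $\sigma_i$ is not in $\p$, and $\ord_E\sigma_i\ge0$; hence $a\le0$. Write $ik+ja=1$, $\pi=z^it^j$ and $\tau=z^{-a}t^k$. Then $\pi$ is a uniformizer of $B_\p$, and the residue field is the purely transcendental extension $\K(E)(\tau)$. Therefore $\dd\pi\wedge\dd\tau\wedge\dd y$ generates $(\omega_B)_\p$. From
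\[s=\frac zt\,\frac{\dd t}t\wedge\frac{\dd z}z\wedge\dd y=\pm\frac zt\,\frac{\dd\pi}\pi\wedge\frac{\dd\tau}\tau\wedge\dd y\]
we see that $s$ has order $k-a-1\ge0$ at $\p$. The order is $0$ if and only if $a=0$, that is, $v=\ord_E$. If this holds for every $E$, then $R\subset B$ and $\rho$ is good.

Suppose instead that $a<0$ for some $E$. Let $g:S'\to Z$ be the normalized graph of $S\dashrightarrow Z$, and $E'$ the strict transform of $E$. For $m$ large and divisible, $\so_Z(m)$ is invertible and generated by $B_m$, and $g_*\so_{S'}(E')\otimes\so_Z(m)$ has a section $u\in\Rr_m$ which generates it at the generic point of $E$. Then $v(u)=-k$, so $u\notin B$, whereas $\ord_Eu=-1-ma/k\ge0$. Along any other prime divisor of $S'$, $u$ is the product of a regular function and an element of $B_m\subset R$. Hence $u\in R\setminus B$, and $\rho$ is not good.
\end{proof}

\section{Construction of the resolution}

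We want a resolution whose two ends share the intermediate cohomology of $\Q$. The part of degree $\ge1$ will go to $\F_0$, and the part of degree $\le0$ to $\F_c$.

We use the following form of the Horrocks correspondence. Let $C=(C^0\to\dots\to C^{n-1})$ be a complex of finitely generated graded free $P$--modules with $H^i(C)$ of finite length for $i>0$. Then $\F=\ker(\widetilde C^0\to\widetilde C^1)$ is a vector bundle with right resolution $\widetilde C$. Split bundles have no intermediate cohomology, so
\begin{equation}\label{hor}
H^i_*(\F)=H^i(C)\qquad\text{for }i<n.
\end{equation}
Every vector bundle $\F$ arises in this way from a minimal complex, namely the dual of the minimal free resolution of $\Gamma_*(\F^\vee)$.

\begin{defi}
A vector bundle $\F$ is \emph{admissible} if, for $0<i<n$, $H^i(\F(m))=0$ whenever $i\ge d$ or $m\le0$. It is \emph{negative} if it has a finite right resolution by sums of bundles $\so(j)$ with $j<0$.
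\end{defi}

Split bundles are admissible, and so is $\Omega^i(-1)$ for $0<i<d$. A negative bundle has $H^i=0$ for all $i<n$.

\begin{lemm}\label{van}
An admissible bundle is the sum of a negative bundle and a split one. If $\F$ and $\s G$ are admissible, then
\[H^i(\F\otimes\s G(1))=H^i((S^2\F)(1))=0\qquad\text{for }d\le i<n.\]
\end{lemm}

\begin{proof}
Take a minimal complex $C$ for $\F$. A generator of least degree of $\bigoplus_{i>0}C^i$ is a cycle and not a boundary, so it has degree $\ge1$ by \eqref{hor}. The generators of $C^0$ of degree $\le1$ are therefore cycles. They span a split summand of $\F$ with negative complement.

In the second statement, the summands which have a split factor contribute nothing, by admissibility. So it is enough to show that for negative $\F$ and $\s G$ both groups vanish for all $i<n$. Tensoring the resolutions, we see that $\F\otimes\s G(1)$ is negative. For $S^2\F$ we argue by induction on the length of the resolution. There is an exact sequence $0\to\F\to\s C\to\F'\to0$, where $\s C$ is a sum of bundles $\so(j)$ with $j<0$, and $\F'$ is negative with a shorter resolution. In every characteristic $S^2\s C/S^2\F$ is an extension of $S^2\F'$ by $\F\otimes\F'$. As $(S^2\s C)(1)$ is negative, the claim follows.
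\end{proof}

\begin{defi}
A complex of vector bundles $\F_\bullet=(\F_c\to\dots\to\F_0)$ is \emph{balanced} if it is exact outside a closed set of codimension $c$, the bundles $\F_0$ and $\F_c^*$ are admissible, and $\F_i$ is split for $0<i<c$. A complex is \emph{minimal} if it has no nonzero direct summand $\s G\xrightarrow{\rm id}\s G$.
\end{defi}

By the acyclicity lemma of Peskine and Szpiro, a balanced complex is a resolution of $\Q=H_0(\F_\bullet)$, and $\Q$ is Cohen--Macaulay of pure codimension $c$. The dual complex $\F_0^*\to\dots\to\F_c^*$ is again balanced, and resolves $\Q^\dagger$. For any resolution with split middle terms, the images $\s M_i$ of $\F_i\to\F_{i-1}$ $(1\le i\le c)$ satisfy
\begin{equation}\label{shift}
H^p_*(\s M_i)\cong H^{p+c-i}_*(\F_c)\qquad\text{if }p>0\text{ and }p+c-i<n.
\end{equation}

\begin{prop}\label{exist}
Every coherent Cohen--Macaulay sheaf $\Q$ of pure codimension $c$ has a balanced resolution.
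\end{prop}

\begin{proof}
By duality and Serre vanishing, $\Gamma_*\Q$ is finitely generated and $H^i_*(\Q)$ has finite length for $0<i<d$. Let $T$ be the \v Cech complex of graded modules computing $H^\bullet_*(\Q)$, and $\tau^{<d}T$ its canonical truncation. Consider the subcomplex $G=H^0(T)+(\tau^{<d}T)_{\ge1}$, where the subscript refers to the grading of the modules. Its cohomology is $\Gamma_*\Q$ in position $0$ and $H^i_*(\Q)_{\ge1}$ in the positions $0<i<d$. So $G$ has a minimal free resolution $C\to G$ with finitely generated terms and $C^i=0$ for $i\ge d$. The only cohomology sheaf of $\widetilde C$ is $\Q$. Put
\[\F_0=\ker(\widetilde C^0\to\widetilde C^1),\qquad\F_i=\widetilde C^{-i}\quad(0<i<c),\qquad\F_c=\im(\widetilde C^{-c}\to\widetilde C^{1-c}).\]
This is a resolution of $\Q$, and $\F_c$ is locally free because $\Q$ has local projective dimension $c$.

By \eqref{hor}, applied to $C^{\ge0}$, the bundle $\F_0$ is admissible. The morphism $C^{\ge0}\to T$ sheafifies to a morphism of right resolutions extending $\F_0\to\Q$. Hence $\Gamma_*\F_0\to\Gamma_*\Q$ is surjective, and for $0<i<d$ the map $H^i_*(\F_0)\to H^i_*(\Q)$ is the inclusion of the part of degree $\ge1$. As $H^d_*(\F_0)=0$, we get
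\[H^1_*(\s M_1)=0,\qquad H^{j+1}_*(\s M_1)\cong H^j_*(\Q)/H^j_*(\Q)_{\ge1}\quad(0<j<d).\]
Moreover $H^1_*(\s M_i)=0$ for $i>1$, because $H^0(C)=\Gamma_*\Q$ and $C$ is exact in negative positions. By \eqref{shift}, $H^p_*(\F_c)$ vanishes for $0<p\le c$ and lives in degrees $\le0$ for $c<p<n$. By \eqref{serre} this says that $\F_c^*$ is admissible.
\end{proof}

\begin{prop}\label{uni}
Let $\F_\bullet$ and $\F'_\bullet$ be balanced resolutions of $\Q$ and $\Q'$.
\begin{enumerate}
\item $\Gamma_*\F_\bullet$ is a resolution of $\Gamma_*\Q$.
\item Every morphism $\Q\to\Q'$ lifts to $\F_\bullet\to\F'_\bullet$, uniquely up to homotopy.
\item If both complexes are minimal, every lift of an isomorphism is an isomorphism.
\end{enumerate}
In particular $\Q$ has a minimal balanced resolution, unique up to isomorphism.
\end{prop}

\begin{proof}
Let $\s G$ be admissible. For $i>0$ the bundle $(\F'_i)^*$ is admissible, so $\Ext^p(\s G,\F'_i)=0$ for $0<p\le c$ by \eqref{serre} and \ref{van}. Shifting dimensions gives $\Ext^1(\s G,\s M'_i)=0$ for all $i$. Thus $\Hom(\s G,\F'_\bullet)$ is a resolution of $\Hom(\s G,\Q')$. The case of line bundles proves (1). The cases $\s G=\F_0,\dots,\F_{c-1}$ prove (2), by the usual comparison argument for projective resolutions; its last step only needs the injectivity of $\F'_c\to\F'_{c-1}$.

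Spaces of morphisms between bundles are finite dimensional, so the Krull--Schmidt theorem holds. A component of a differential which is an isomorphism of indecomposable summands can be split off. Hence every balanced resolution has a minimal one as a direct summand, and the differentials of a minimal complex lie in the radical of the category. An endomorphism of a minimal complex which is homotopic to the identity is then invertible. Now (3) follows from (2).
\end{proof}

\section{The symmetric form}

\begin{defi}\label{form}
A \emph{symmetric form} on a complex $(\F_\bullet,\partial)$ of length $c$ is a collection of pairings $\theta:\F_i\otimes\F_{c-i}\to\s L$ such that
\[\theta(x,y)=(-1)^{|x||y|}\theta(y,x),\qquad\theta(\partial x,y)+(-1)^{|x|}\theta(x,\partial y)=0,\]
where $|x|=i$ for a local section $x$ of $\F_i$. We also require the following conditions, which are automatic if $\ch\K\ne2$:
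\begin{itemize}
\item if $c\equiv2\pmod4$, then $\theta(x,x)=0$ on $\F_{c/2}$;
\item if $c\equiv3\pmod4$, then $\theta(\partial x,x)=0$ on $\F_{(c+1)/2}$;
\item if $c\equiv0\pmod4$, then on $\F_{c/2}$ the pairing is the polar form of a quadratic form which vanishes on boundaries.
\end{itemize}
The form is \emph{perfect} if all the pairings are.
\end{defi}

A symmetric form gives a morphism from $\F_\bullet$ to its dual complex, hence, in the balanced case, a morphism $\Q\to\Q^\dagger$. If it is perfect, it identifies the left half of $\F_\bullet$ with the dual of the right half. For $c\equiv1,2,3,0\pmod4$ one then finds in the middle, respectively, a symmetric morphism, a symplectic bundle, an alternating morphism, and a bundle with a nondegenerate quadratic form. For a complex $\alpha:\F_1\to\F_0$, a symmetric form is just a morphism $\beta:\F_0\to\F_1^*$ such that $\beta\alpha$ is symmetric.

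\begin{prop}\label{sym}
Let $\F_\bullet$ be a balanced resolution of a sheaf $\Q$ of commutative $\so$--algebras, and let $s\in H^0(\Q^\dagger)$. Then the morphism $\Q\to\Q^\dagger$, $b\mapsto bs$, is induced by a symmetric form on $\F_\bullet$.
\end{prop}

\begin{proof}
Let $\s D_\bullet$ be the quotient of the complex $\F_\bullet\otimes\F_\bullet$ by the relations $xy=(-1)^{|x||y|}yx$, and $x^2=0$ for $|x|$ odd. Then $\s D_0=S^2\F_0$, while for $0<i<c$ the bundle $\s D_i$ is the sum of $\F_0\otimes\F_i$ and a split bundle. By \ref{van},
\begin{equation}\label{obs}
\Ext^{c-i}(\s D_i,\s L)\cong H^{d+i}(\s D_i(1))^\vee=0\qquad\text{for }0\le i<c.
\end{equation}
The multiplication of $\Q$ defines an augmentation $\s D_0\to\Q$. Let $\s Z$ be the kernel of $\s D_{c-1}\to\s D_{c-2}$ (of the augmentation, if $c=1$), and consider the complex
\[\s D'_\bullet=(\s Z\to\s D_{c-1}\to\dots\to\s D_0).\]
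Since $\s Ext^i(\Q,\s L)=0$ for $i\ne c$, we can view $s$ as a morphism $\Q\to\s L[c]$ in the derived category. By \eqref{obs}, the composite $\s D'_\bullet\to\Q\to\s L[c]$ vanishes on the subcomplex $\s D_{<c}$. So it factors through the quotient $\s Z[c]$, by a morphism of sheaves $\mu:\s Z\to\s L$. For $|x|+|y|=c$ we define
\[\theta(x,y)=\mu(\partial(xy)).\]

The two identities of \ref{form} follow from the commutation rule and from $\partial^2=0$. If $c\equiv2\pmod4$ and $|x|=c/2$, then $x^2=0$. If $|x|$ is even and positive, then $\partial(\partial x\cdot x)=\pm(\partial x)^2=0$. This settles the case $c\equiv3\pmod4$. For $c\equiv0\pmod4$ it shows that $x\mapsto\mu(\partial x\cdot x)$ is a well defined quadratic form on $\F_{c/2}$. This form vanishes on boundaries, and its polar form is $\theta$ because $\partial x\cdot y+\partial y\cdot x=\partial(xy)$.

Finally, the products in positions $<c$, together with $x\otimes y\mapsto\partial(xy)$ in position $c$, give a morphism $\F_\bullet\otimes\F_\bullet\to\s D'_\bullet$ over the multiplication of $\Q$. Thus $\theta$ represents the composite $\F_\bullet\otimes\F_\bullet\to\Q\xrightarrow{s}\s L[c]$. The adjoint morphism $\Q\to\Q^\dagger$ sends a local section $b$ to the class of $\Q\xrightarrow{b}\Q\xrightarrow{s}\s L[c]$, which is $bs$.
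\end{proof}

\section{Rank condition}

For $c=1$ the rank condition is equivalent to the existence of a ring structure \cite[Theorem 2.7]{CS}, by an argument which uses that the image is a hypersurface. In higher codimension we combine it with normality, which has to be required in any case.

\begin{lemm}\label{RC}
Let $O$ be a noetherian local $\K$--algebra, $\alpha$ a matrix over $O$ with $r+1$ rows, and $\alpha'$ the matrix of its last $r$ rows. Let $M=\cok\alpha$, and let $e\in M$ be the class of the first basis vector.
\begin{enumerate}
\item If $M$ is a commutative $O$--algebra with unit $e$, then $I_r(\alpha)=I_r(\alpha')$.
\item Assume that $M$ is torsion--free of rank $1$ over a domain $A=O/\p$, that $\End(M)$ is normal, and that $I_r(\alpha)=I_r(\alpha')$. Then $\End(M)$ is the normalization $\overline A$ of $A$, and $M$ is free over $\overline A$ with basis $e$.
\end{enumerate}
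\end{lemm}

\begin{proof}
(1) We have $I_r(\alpha)=\Fitt_1(M)$ and $I_r(\alpha')=\Fitt_0(M/Oe)$. A finite dimensional algebra over an infinite field is spanned by its units, so by Nakayama's lemma $M$ is generated by units $u_0,\dots,u_l$. Take a presentation on these generators and sort its $l\times l$ minors by the omitted row. This gives $\Fitt_1(M)=\sum_i\Fitt_0(M/Ou_i)$. Multiplication by $u_i$ induces an isomorphism $M/Oe\cong M/Ou_i$, so every summand is $\Fitt_0(M/Oe)$.

(2) Embed $M$ in the fraction field of $A$, and let $v_0=e,v_1,\dots,v_r$ be its given generators. Modulo $\p$ the matrix $\alpha$ has rank $r$, and $(v_0,\dots,v_r)$ spans its left kernel. So the signed maximal minors of any $r$ columns form a vector $\lambda(v_0,\dots,v_r)$. The factors $\lambda$ generate a nonzero fractional ideal $J$, and
\[JM=I_r(\alpha)A=I_r(\alpha')A=Je.\]
Hence $e\ne0$ and $e^{-1}M\subset(J:J)\subset\overline A$. On the other hand $A\subset\End(M)\subset\overline A$, so $\End(M)=\overline A$ by normality. Thus $e^{-1}M$ is an ideal of $\overline A$ containing $1$.
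\end{proof}

\section{Main theorem}

\begin{theo}\label{main}
Let $\K$ be an algebraically closed field, and let $\rho$ be a birational weighted canonical projection, not necessarily good, of a smooth projective variety of dimension $d\ge2$ to $\gP=\gP(w_0,\dots,w_n)$, where $c=n-d\ge1$. Assume that the sheaf $\Q$ of the normalized image is Cohen--Macaulay; this is automatic for surfaces, and for good projections in characteristic $0$. Then $\Q$ has a minimal balanced resolution
\[0\to\F_c\to\dots\to\F_1\xrightarrow{\alpha=\binom{\alpha^{(1)}}{\alpha'}}\F_0=\so\oplus\s E\to\Q\to0,\]
in which the class $e$ of $1\in H^0(\so)$ is the unit of $\Q$, with the following properties:
\begin{enumerate}
\item $\F_\bullet$ is equipped with a symmetric form $\theta$;
\item $\cok\alpha$ has irreducible support, and has length $1$ at its generic point;
\item $\s I_r(\alpha)=\s I_r(\alpha')$, where $r=\rk\s E$;
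\item $\s End(\cok\alpha)$ is a sheaf of normal rings;
\item the image $s\in H^0(\Q^\dagger)$ of $e$ under $\theta$ is nonzero, and the forms which it attaches to $x_0,\dots,x_n$ are regular on a smooth projective model of the support.
\end{enumerate}
The forms in {\rm(5)} are the $\rho(x_i)$.

Conversely, let $\F_\bullet$ be a minimal balanced complex with $\F_0=\so\oplus\s E$, satisfying {\rm(1)--(4)}. Then $\Q=\cok\alpha$ is a sheaf of normal algebras with unit $e$. If {\rm(5)} also holds, then $(\F_\bullet,\theta)$ arises as above from a birational weighted canonical projection. Two such pairs give isomorphic projections if and only if there is an isomorphism of the complexes which preserves $e$, and preserves $\theta$ up to homotopy.

The projection is good if and only if $\theta$ is perfect.
\end{theo}

\begin{proof}
The assertion on the Cohen--Macaulay hypothesis is \ref{CM}. The resolution exists by \ref{exist} and \ref{uni}, and the unit of $B=\Gamma_*\Q$ lifts to a section of $\F_0$. Decompose $\F_0$ as in \ref{van}. The section lies in the split summand, since negative bundles have no sections. It is not in $\m\Gamma_*\F_0$, because $1\notin\m B$. So it spans a direct summand $\so$. Applying \ref{sym} to the adjoint form, which lies in $H^0(\Q^\dagger)$ by \ref{good}, we obtain (1) and (5). Property (2) holds because $B$ has rank $1$ over $\rho(P)$. For the same reason $\s End(\Q)=\Q$, whence (4). Property (3) is \ref{RC}(1).

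Conversely, the sheaf $\Q=\cok\alpha$ is Cohen--Macaulay of pure codimension $c$. By (2) it is therefore torsion--free of rank $1$ over the domain $A=P/\p$, where $\p$ is the ideal of its support. By \ref{RC}(2), $e$ identifies $\Q$ with the sheaf associated to the normalization $B$ of $A$. The morphism $\Q\to\Q^\dagger$ induced by $\theta$ is $\Q$--linear, since both sheaves are torsion--free of rank $1$; so it is multiplication by $s$. Under (5), $s$ identifies the homogeneous fractions of $A$ with the ring $\Rr$ of a smooth projective variety $S$, and carries $A$ into $R$. This is a birational projection, whose normalized image is given by $B$ and whose adjoint form is $s$.

Thus the isomorphism class of a projection is equivalent to that of the triple $(\Q,e,s)$. Here we use that an isomorphism of sheaves preserving $e$ is one of algebras, again because the rank is $1$. The statement on isomorphisms now follows from \ref{uni}, applied both to the resolutions and to morphisms into their duals.

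Finally, the dual of $\F_\bullet$ is minimal and balanced. By \ref{uni}(3), $\theta$ is perfect if and only if multiplication by $s$ is an isomorphism $\Q\to\Q^\dagger$. By \ref{good} this means that the projection is good.
\end{proof}

\begin{rema}
The Cohen--Macaulay hypothesis cannot be dropped, as it follows from the existence of a locally free resolution of length $c$. For $c=1$, property (2) says that $\det\alpha$ is irreducible.

Property (5) is the classical adjunction condition. Suppose that the graded spectrum of $\Q$ is \emph{standard}, that is, locally $\Q$ has an invertible section $t$ of degree $1$. Then the form $\eta$ of \eqref{adj} is a local section of $\omega_Z$, and $s$ attaches to $x_i$ a regular multiple of $\eta^{w_i}$. If moreover $Z$ is a surface with rational singularities, $\eta$ stays regular on a resolution, and (5) only asks that $s\ne0$. Canonical models of surfaces are standard and have at most rational double points. So for $d=2$ and $\theta$ perfect, given (1)--(3), properties (4) and (5) together amount to the last condition of Canonaco's theorem, imposed on $\s End(\cok\alpha)$.
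\end{rema}

For good projections the bundle $\s E$ can be described explicitly. In this case $H^i(\Q(m))=H^i(Z,\so_Z(mK_Z))$, where $Z$ is the canonical model. These groups vanish for $i>0$ and $m\ge2$ in characteristic $0$ \cite[Theorem 1-2-5]{KMM}. For surfaces they vanish in every characteristic, except possibly when $\ch\K=2$ and $\chi(\so_S)=1$ \cite{Ek}.

\begin{prop}\label{expl}
In the situation of \ref{main}, assume that $\rho$ is good and that $H^i(\Q(m))=0$ for $0<i<d$ and $m\ge2$. Then $\F_c\cong\F_0^*$ and
\[\F_0=\s N\oplus\bigoplus_{j\ge0}\so(-j)^{b_j},\qquad\s N=\bigoplus_{0<i<d}\Omega^i(-1)^{h^i(Z,\omega_Z)},\]
where $b_j$ is the number of minimal generators of degree $j$ of the $P$--module $\cok(\Gamma_*\s N\to R)$.
\end{prop}

\begin{proof}
By \eqref{shift}, $H^i_*(\s M_1)$ lives in degrees $\le0$ for $0<i\le d$. So for $0<i<d$ we have $H^i_*(\F_0)=H^i_*(\Q)_{\ge1}$, which is $H^i(Z,\omega_Z)$ placed in degree $1$. Take a minimal complex $C$ for $\F_0$ and, as in \ref{van}, split off the generators of $C^0$ of degree $\le1$. Then the quotient of $C$ by its part of degree $\ge2$ is $\bigoplus_{i>0}H^i(C)[-i]$. The minimal free resolution $C'$ of this quotient is a sum of shifted Koszul complexes, and $\ker(\widetilde C'^0\to\widetilde C'^1)=\s N$.

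Lift the quotient map to $C\to C'$. The cone is exact in positions $\ge0$, and remains so modulo $\m$. Both complexes being minimal, $C^i\to C'^i$ is bijective for $i>0$ and surjective for $i=0$. Hence $\F_0$ is the sum of $\s N$ and a split bundle.

By \ref{uni}(1) the generators of the split bundle generate $\cok(\Gamma_*\s N\to R)$. If they did not do so minimally, some element of $\ker(\Gamma_*\F_0\to R)$ would have a nonzero constant component in a summand $\so(-j)$. Lifting it to $\F_1$ would contradict the minimality of $\F_\bullet$.
\end{proof}

\begin{exem}
Let $S$ be a minimal complex surface with $p_g=5$ whose canonical map is a birational morphism onto a surface of $\PP^4$ lying on no quadric. Then $\Gamma_*\F_0\to R$ is injective in degrees $\le2$, so by minimality the summands $\so(-j)$ of $\F_1$ have $j\ge3$. Since $\F_1\cong\F_1^\vee(-6)$, they all have $j=3$. By minimality again, a summand $\so(-j)$ of $\F_0$ with $j\ge3$ would be a summand of $\Q$, which is impossible. The resolution is therefore
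\[0\to\F_0^\vee(-6)\to\so(-3)^{2(K^2+3q-8)}\to\F_0=\so\oplus\so(-2)^{K^2-q-9}\oplus\Omega^1(-1)^q,\]
with a symplectic form on the middle term. For $q=0$ this is the resolution used in \cite{B}.
\end{exem}

\begin{exem}
Here is a projection with a base point. Let $S\subset\PP^4_{\mathbb C}$ be the surface
\[a_1y^2+a_2y+a_3=b_1y^2+b_2y+b_3=0,\]
where $a_i,b_i$ are general forms of degree $i$ in $x_0,\dots,x_3$, and project by $x_0,\dots,x_3$. Put $[ij]=a_ib_j-a_jb_i$. The image is the octic $[13]^2=[12][23]$. The elements $1,a_1y,b_1y$ span a subring of $R$, presented by the morphism $\alpha:\so(-5)\oplus\so(-4)\oplus\so(-3)\to\so\oplus\so(-2)^2$ below. This ring is Cohen--Macaulay. It agrees with $R$ off the line $a_1=b_1=0$, along which the octic is generically smooth, so it is $B$. Up to a scalar, $\theta$ is given by $\beta$:
\[\alpha=\begin{pmatrix}[23]&[13]&0\\b_3&b_2&b_1\\-a_3&-a_2&-a_1\end{pmatrix},\qquad
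\beta=\begin{pmatrix}1&0&0\\0&a_1&b_1\\0&0&0\end{pmatrix},\qquad
\beta\alpha=\begin{pmatrix}[23]&[13]&0\\{}[13]&[12]&0\\0&0&0\end{pmatrix}.\]
\end{exem}

\section{Comparison with the Beilinson resolution}

In this section $d=2$, $n=3$, $S$ is minimal, and $\rho$ is good and birational. We say that a resolution $0\to\F^*\xrightarrow{\alpha}\F\to\Q\to0$ is \emph{of Beilinson type} if $\F$ is the sum of $\so$, mapping to the unit, and of copies of $\Omega^1(-1)$, $\Omega^2$ and $\so(-j)$ with $j\ge2$. The resolutions of \cite{CS} and \cite{Ca} are minimal and of this type. If $p_g=\dim P_1$, then \eqref{beil} contains no $\Omega^2$; they are then balanced, hence coincide with ours. In general they are not balanced, because $\Omega^2$ is not admissible.

Let $V=\rho(P_1)\subset H^0(S,\omega_S)$, and let $V^\perp\subset H^2(S,\so_S)=H^2(\Q)$ be its annihilator under Serre duality. The image of $S$ is not rational, so $\rho$ is injective on $P_1$.

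\begin{theo}\label{frob}
Assume that $\ch\K=2$. If $\Q$ has a symmetric resolution of Beilinson type, then $V^\perp$ is stable under Frobenius. Conversely, if $V^\perp$ is stable under Frobenius, every minimal resolution of Beilinson type is isomorphic to a symmetric one.
\end{theo}

\begin{proof}
Fix a resolution of Beilinson type, and consider the map induced by multiplication
\[o:H^2((S^2\F)(1))\to H^2(\Q(1))=H^2(S,\omega_S)\cong\K.\]
By Serre duality, $o=0$ if and only if the generator $s$ of $\Ext^1(\Q,\s L)\cong\K$ pulls back to zero on $S^2\F$. We first compute $o$, and then show that it is the obstruction to symmetry.

We claim that
\begin{equation}\label{FF}
H^2(\F\otimes\F(1))=0.
\end{equation}
For two admissible summands this follows from \ref{van}. For $\so(-j)\otimes\Omega^2$ it holds because $j\ne1$. For $\Omega^1(-1)\otimes\Omega^2$ and $\Omega^2\otimes\Omega^2$, resolve the first factor by \eqref{kos}, and use that $H^2(\Omega^2(m))=0$ for $m<0$, $H^1_*(\Omega^2)=0$ and $H^0(\Omega^2(1))=0$.

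By \eqref{FF} and \ref{van}, the source of $o$ is a sum of copies of $H^2((S^2\Omega^2)(1))$, one for each summand $\Omega^2$. In characteristic $2$ squaring is additive, and the squares span the Frobenius pull--back in the exact sequence
\[0\to{\rm Fr}^*\Omega^2\to S^2\Omega^2\to\Lambda^2\Omega^2\to0.\]
As $\Omega^2$ has rank $3$, $\Lambda^2\Omega^2$ is a twist of $(\Omega^2)^\vee$, hence of $\Omega^1$; so $H^2_*(\Lambda^2\Omega^2)=0$. Applying ${\rm Fr}^*$ to \eqref{kos} gives $H^2_*({\rm Fr}^*\Omega^2)=P/(x_0^2,\dots,x_3^2)$. Connecting maps commute with squaring, so this module is generated by the square of the generator of $H^2(\Omega^2)$. Therefore the source of $o$ is spanned by the classes $x\xi^2$, with $x\in P_1$ and $\xi\in H^2(\F)$. If $\bar\xi$ is the image of $\xi$ in $H^2(\Q)$, then
\[o(x\xi^2)=\rho(x)\,{\rm Fr}(\bar\xi).\]
The classes $\bar\xi$ lie in $V^\perp$, since $H^2(\F(1))=0$. They fill $V^\perp$, since the cokernel of $H^2(\F)\to H^2(\Q)$ embeds in $H^3(\F^*)\cong H^0(\F(1))^\vee=P_1^\vee$. Thus $o=0$ if and only if $V^\perp$ is stable under Frobenius.

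Suppose that $o=0$ and that the resolution is minimal. The proof of \ref{sym} used \eqref{obs} only to know that $s$ vanishes on $\s D_{<1}=S^2\F$. So it yields a symmetric form inducing the isomorphism $\Q\to\Q^\dagger$. The dual complex has the same terms, and $\Ext^1(\F,\F^*)=0$ by \eqref{FF}. Hence the proof of \ref{uni}(3) applies, and the form is perfect. This makes $\alpha$ symmetric after an automorphism of $\F^*$.

Suppose conversely that $\alpha$ is symmetric. Consider $\nu:\F^*\otimes\F\to S^2\F$, $y\otimes x\mapsto\alpha(y)x$, whose cokernel is $S^2\Q$. Where $\alpha$ is invertible, $\ker\nu$ is generated by the sections $y\otimes\alpha(y')-y'\otimes\alpha(y)$, which the evaluation $\F^*\otimes\F\to\s L$ kills by symmetry. Since $\s L$ is torsion--free, the evaluation induces a morphism $\im\nu\to\s L$. Pushing out along it, we get a class $\epsilon\in\Ext^1(S^2\Q,\s L)$ which pulls back to zero on $S^2\F$.

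If $\epsilon$ were zero, this morphism would extend to $S^2\F$ and give a left inverse of $\alpha$, which is absurd. By birationality, the kernel of the surjection $S^2\Q\to\Q$ is supported in codimension $\ge2$. Hence $\Ext^1(S^2\Q,\s L)=\Ext^1(\Q,\s L)=\K s$. So $\epsilon$ is a nonzero multiple of $s$, and $o=0$.
\end{proof}

\begin{exem}\label{counter}
Let $\ch\K=2$. A general intersection $S\subset\PP^4$ of a quadric and a quartic is smooth, and has equations
\[f=y^2+u_1y+u_2,\qquad g=u_3y+u_4,\]
where $u_i$ is a general form of degree $i$ in $x_0,\dots,x_3$. Its invariants are $p_g=5$, $q=0$, $K^2=8$. The projection by $x_0,\dots,x_3$ is good, and it is birational since $y=u_4/u_3$.

Under the identification $H^2(S,\so_S)=H^4(\PP^4,\so(-6))$, Frobenius is $\xi\mapsto fg\,\xi^2$, and $V^\perp$ is spanned by $\xi=(x_0x_1x_2x_3y^2)^{-1}$. So $x_0{\rm Fr}(\xi)$ is given by the coefficient of $x_1x_2x_3y^3$ in $fg$, that is, by the coefficient of $x_1x_2x_3$ in $u_3$. This is not zero. By \ref{frob} there is no symmetric resolution with the bundle $\s E=\so(-2)^4\oplus\Omega^2$ of \cite{CS} and \cite{Ca}. The resolution of \ref{main} has $\s E=\so(-1)$ and
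\[\alpha=\begin{pmatrix}u_2u_3+u_1u_4&u_4\\u_4&u_3\end{pmatrix}.\]
\end{exem}

We end with the coefficients of \eqref{beil}, for $\ch\K\ne2$. The formula for them in \cite[Proposition 3.2.6]{Ca} has to be lowered by $1$ in an exceptional case, which concerns $\so(-w_3)$ when $w_3=w_0+w_1+w_2+1$. A footnote there leaves open whether this case ever occurs.

\begin{prop}\label{foot}
Assume that $\ch\K\ne2$, that $w_3=w_0+w_1+w_2+1$, and that $\sigma_0,\sigma_1,\sigma_2$ have no common zeros. Then the ideal $(\sigma_0,\sigma_1,\sigma_2)$ meets $R_{w_3}$ in a hyperplane, and the exceptional case occurs whenever $\sigma_3$ is not in this hyperplane.
\end{prop}

\begin{proof}
We use the notation of \cite[Proposition 3.2.6]{Ca} with $j=2-w_3=3-|w|-j$. The complex $\s N_{(j)}$ is a twist of the Koszul complex of $x_0,x_1,x_2$, which is exact near the support of $\Q$. Hence $y_j=0$ and $k_j=z^0_j=1$, while $z^{-1}_j=0$. The uncorrected multiplicity of $\so(-w_3)$ is thus $y_j-z_j^0-z_j^{-1}+2k_j=1$. We have to show that the true multiplicity is $0$.

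The Koszul complex of $\sigma_0,\sigma_1,\sigma_2$ on $S$ gives an exact sequence
\[0\to\omega_S\to\bigoplus_{i<3}\omega_S^{1+w_i}\to\bigoplus_{i<3}\omega_S^{w_3-w_i}\to\omega_S^{w_3}\to0,\]
whose two middle terms have no higher cohomology. So $(R/(\sigma_0,\sigma_1,\sigma_2))_{w_3}\cong H^2(S,\omega_S)\cong\K$. If $\sigma_3$ spans this quotient, then $R_{w_3}=\sum_{i\le3}x_iR_{w_3-w_i}$, and no $w_3-w_i$ equals $1$.

Let $\F=\so\oplus\s E$, with $\s E$ as in \eqref{beil}. For $m\ne1$ we have $H^1(\F^*(m))=0$, so $H^0(\F(m))\to R_m$ is surjective. Hence $\m\Gamma_*\F$ maps onto $R_{w_3}$. The generator of a summand $\so(-w_3)$ could then be modified by an element of $\m\Gamma_*\F$ so as to come from $\Gamma_*\F^*$. This contradicts the minimality of $\alpha$.
\end{proof}

The hypotheses are satisfied, for instance, by a general projection of a smooth quintic surface with $w=(1,1,1,4)$.

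\end{document}
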